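\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Defect modes in periodic structures from a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Waves spread out in a perfectly periodic medium, but an arbitrarily weak defect may trap them. For the operator $-\partial_x^2+Q+\lambda V$, with $Q$ periodic, $V$ localized and $\lambda$ small, Duch\^ene, Vuki\'cevi\'c and Weinstein proved under a sign condition that a simple eigenvalue detaches from a band edge. Its eigenfunction is uniformly close to a Bloch wave times an exponential envelope. We give a short, elementary proof of their theorem. Once the eigenfunction is divided by its own envelope, the triangle inequality shows that the problem is a Lipschitz perturbation of a rank one problem on $L^\infty(\RR)$. One contraction then gives existence, uniqueness and both asymptotic formulas. The errors in the eigenvalue and the eigenfunction improve from $\lambda^{9/4}$ and $\lambda^{1/4}$ to $\lambda^3$ and $\lambda$, and $V$ need not be bounded.
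\end{abstract}

\section{Introduction}\label{sec:intro}

An ideal crystal carries extended waves and has no bound states. An impurity can create a localized state, called a \emph{defect mode}, at an energy which the crystal does not transmit. In one dimension the standard model of the crystal is
\[
H_Q=-\partial_x^2+Q(x),\qquad Q(x+1)=Q(x),
\]
with $Q$ real and continuous. For each real quasi-momentum $k$, let $E_0(k)\le E_1(k)\le\cdots$ be the eigenvalues of the self-adjoint problem
\begin{equation}\label{eq:bloch}
H_Q\,\varphi=E\varphi,\qquad \varphi(x+1)=e^{2\pi ik}\varphi(x).
\end{equation}
The ranges of the functions $E_b$ are the \emph{bands}. The components of their complement in $\RR$, including the unbounded one, are the \emph{gaps}. A weak defect leads to the eigenvalue problem
\begin{equation}\label{eq:evp}
(H_Q+\lambda V)\psi=E\psi,\qquad 0<\lambda\ll1,
\end{equation}
where $V$ is real and localized.

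Let $E_*=E_{b_*}(k_*)$, $k_*\in\{0,1/2\}$, be an endpoint of a gap. Let $u$ be the corresponding solution of \eqref{eq:bloch}, normalized in $L^2([0,1])$, and put
\begin{equation}\label{eq:AB}
A=\frac{1}{8\pi^2}\,\partial_k^2E_{b_*}(k_*),\qquad B=\int_\RR |u(x)|^2\,V(x)\,dx .
\end{equation}
If $AB<0$, the homogenized operator $-A\partial_y^2+B\delta(y)$ has the eigenfunction $e^{\alpha_0|y|}$ with eigenvalue $E_2$, where
\begin{equation}\label{eq:alphaE2}
\alpha_0=\frac{B}{2A}<0,\qquad E_2=-\frac{B^2}{4A}.
\end{equation}
The main theorem of Duch\^ene, Vuki\'cevi\'c and Weinstein \cite[Theorem 3.4]{DVW} states that \eqref{eq:evp} then has a locally unique eigenpair with
\[
E^\lambda=E_*+\lambda^2E_2+\OO(\lambda^{9/4}),\qquad
\psi^\lambda(x)=u(x)\,e^{\lambda\alpha_0|x|}+\OO(\lambda^{1/4})\quad\text{uniformly on }\RR .
\]
The purpose of this paper is to prove that result by a much shorter argument, which also sharpens it; see Theorem~\ref{thm:per}.

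\subsection{Previous work}

For $Q\equiv0$, Simon \cite{Simon} derived the weakly coupled eigenvalue from the fact that the singular part of the Green's function at the threshold has rank one. We rely on the same fact. His second moment condition on $V$ was relaxed to a first moment condition by Klaus \cite{Klaus} and by Blankenbecler, Goldberger \& Simon \cite{BGS}. The latter keep exponential factors in the rank one term, and this device is the closest relative of ours. A recent treatment of the method, for complex potentials, is \cite{BHSW}.

For periodic $Q$, Gesztesy \& Simon \cite{GS} counted the weakly coupled eigenvalues in a gap by a Birman--Schwinger argument. Their behavior near the edges was studied further by Fassari \& Klaus \cite{FK} and Zelenko \cite{Zelenko}. Borisov \& Gadyl'shin \cite{BG} considered compactly supported perturbations, and expanded the eigenvalue and, on bounded intervals, the eigenfunction. The proof in \cite{DVW} uses the Gelfand--Bloch transform and a Lyapunov--Schmidt reduction to quasi-momenta near the edge; see also Hoefer \& Weinstein \cite{HW}.

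Our starting point, the integral equation \eqref{eq:LS}, is classical. It appears, with the expansion of its Wronskian, in \cite[Appendix C]{DVW}, where it serves to refine an eigenvalue already known to exist. Factoring out an exponential is familiar from the theory of Jost solutions \cite{DT}; for Jost solutions on a periodic background see \cite{Korotyaev}. The truncated weight in Section~\ref{sec:completion} is a standard device of Agmon \cite{Agmon}.

\subsection{Outline and remarks on the proof}

Near $E_*$ we label the energies in the gap by their decay rate $\kappa>0$. The Green's function of $H_Q$ is then $e^{-\kappa|x-y|}/(2A\kappa)$ times a factor close to $u(x)u(y)$. The difficulty is that $e^{-\kappa|x-y|}$ does not tend to $1$ uniformly in $x$ as $\kappa\to0$. We remove it by writing $\psi=e^{-\kappa|x|}h$, with the same unknown $\kappa$. This replaces $|x-y|$ in the exponent by
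\begin{equation}\label{eq:d}
d(x,y)=|x-y|+|y|-|x|,\qquad\text{and}\qquad 0\le d(x,y)\le 2|y|
\end{equation}
by the triangle inequality. These bounds do not involve $x$. Hence a first moment of $V$ makes the equation for $h$ Lipschitz in $\kappa$, in the supremum norm and down to $\kappa=0$, where its kernel has rank one. We normalize $h$ so that $\kappa$ is a linear functional of $h$. What remains is one fixed point equation for one unknown.

Inequality \eqref{eq:d} takes the place of all the frequency decompositions and remainder estimates of \cite{DVW}. The argument also has fewer steps than the Birman--Schwinger method. There one factors $V$, splits off the rank one part, estimates and inverts the rest, solves an implicit scalar equation, and shows that its root is unique. One would then still have to recover $\psi$ from $|V|^{1/2}\psi$ and estimate it on the whole line. Jost solutions likewise require two Volterra equations, followed by a study of the zeros of a Wronskian. Here there is no scalar equation to solve, and the uniform bound on the eigenfunction comes with the fixed point.

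Section~\ref{sec:prelim} contains the facts needed about $H_Q$, and Section~\ref{sec:results} states the results. The whole proof of the main theorem consists of Section~\ref{sec:lemma}, Section~\ref{sec:per} and Appendix~\ref{app:floquet}. Section~\ref{sec:free} is a supplement which may be skipped. It recovers the companion theorem of \cite{DVW} for $Q\equiv0$, whose hypothesis on $V$ is weaker. No result of \cite{DVW} is used.

\subsection{Notation and conventions}

Constants $C$, and those implied by $\OO(\cdot)$, are independent of $\lambda$, $\kappa$, $\tau$ and the space and frequency variables. We write $\|\cdot\|_p$ for the norm of $L^p(\RR)$, and $\widehat f(\xi)=\int_\RR e^{-2\pi ix\xi}f(x)\,dx$.

An \emph{eigenfunction} is a non-zero $\psi\in H^1(\RR)$ which solves \eqref{eq:evp} in the sense of distributions. In particular $\psi$ is bounded and $\widehat\psi\in L^1$. If $V$ is bounded, every solution in $L^2$ has $\psi''\in L^2$ and so belongs to $H^1$. In Theorem~\ref{thm:free} the product $V\psi$ is defined by $\widehat{V\psi}=\widehat V*\widehat\psi$, as in \cite{DVW}. Since $Q$ and $V$ are real, it suffices to prove uniqueness among real eigenfunctions.

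\section{Mathematical preliminaries}\label{sec:prelim}

We take two facts from the textbooks; see \cite{Eastham} or \cite[Section XIII.16]{RS}.
\begin{enumerate}
\item The functions $E_b$ are continuous, and $\spec(H_Q)$ is the union of their ranges.
\item The solution of $H_Q\varphi=E\varphi$ with given Cauchy data at $x=0$ is an entire function of $E$ with values in $C^1([0,1])$.
\end{enumerate}
The monodromy matrix $M(E):(\varphi(0),\varphi'(0))\mapsto(\varphi(1),\varphi'(1))$ is therefore entire. It is real for real $E$, and $\det M=1$ because Wronskians are constant. Put $D=\tr M$. Problem \eqref{eq:bloch} has a non-zero solution exactly when $e^{2\pi ik}$ is an eigenvalue of $M(E)$. Thus, for $E\in\CC$ and $k\in\RR$,
\begin{equation}\label{eq:disc}
D(E)=2\cos2\pi k\quad\Longleftrightarrow\quad E=E_b(k)\ \text{ for some }b .
\end{equation}
The next lemma continues the Bloch waves into the gap. Its content is classical, and we derive it from \eqref{eq:disc} in Appendix~\ref{app:floquet}.

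\begin{Lemma}\label{lem:floquet}
Let $E_*=E_{b_*}(k_*)$, $k_*\in\{0,1/2\}$, be an endpoint of a gap, and let $\sigma=e^{2\pi ik_*}=\pm1$. Then $A$ in \eqref{eq:AB} exists and is non-zero, and $u$ is unique up to a phase, which we choose to make $u$ real. There are $\kappa_0>0$ and, for $-\kappa_0\le\kappa\le\kappa_0$, real energies $\EE(\kappa)$ and real solutions
\[
\varphi_\kappa(x)=e^{\kappa x}p_\kappa(x),\qquad p_\kappa(x+1)=\sigma p_\kappa(x),
\]
of $H_Q\varphi_\kappa=\EE(\kappa)\varphi_\kappa$ with the following properties.
\begin{enumerate}
\item[(a)] $\EE(\kappa)=\EE(-\kappa)=E_*-A\kappa^2+\OO(\kappa^4)$. The set $J=\EE\big((0,\kappa_0]\big)$ is an interval in the gap, with $E_*$ as an endpoint.
\item[(b)] $p_0=u$ and $\|p_\kappa-p_\tau\|_\infty\le C|\kappa-\tau|$.
\item[(c)] $\varphi_\kappa'\varphi_{-\kappa}-\varphi_\kappa\varphi_{-\kappa}'=2A\kappa$.
\end{enumerate}
\end{Lemma}

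\section{Bifurcation from a band edge; main results}\label{sec:results}

We begin with the companion result, \cite[Theorem 3.1]{DVW}.

\begin{Theorem}[$Q\equiv0$]\label{thm:free}
Let $V$ be real, with $\widehat V\in W^{1,\infty}(\RR)$ and $a=-\frac12\widehat V(0)>0$. There are $\lambda_0,C>0$ such that, for $0<\lambda<\lambda_0$, the operator $-\partial_x^2+\lambda V$ has an eigenpair $(E^\lambda,\psi^\lambda)$ with
\[
\big|E^\lambda+a^2\lambda^2\big|\le C\lambda^{5/2},\qquad
\sup_{x\in\RR}\big|\psi^\lambda(x)-e^{-a\lambda|x|}\big|\le C\lambda^{1/2}.
\]
The eigenvalue is simple, and it is the only one in $[-1,-a^2\lambda^2/4]$.
\end{Theorem}

The main theorem is the following.

\begin{Theorem}[$Q$ periodic]\label{thm:per}
Let $Q$ be real, continuous and $1$-periodic, and let $E_*$, $u$ and $J$ be as in Lemma~\ref{lem:floquet}. Let $V$ be real, and define $A,B,\alpha_0,E_2$ by \eqref{eq:AB} and \eqref{eq:alphaE2}. Assume that
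\[
\int_\RR(1+|x|)\,|V(x)|\,dx<\infty\qquad\text{and}\qquad AB<0 .
\]
There are $\lambda_0,C>0$ such that the following hold for $0<\lambda<\lambda_0$.
\begin{enumerate}
\item Problem \eqref{eq:evp} has an eigenpair $(E^\lambda,\psi^\lambda)$ with $E^\lambda\in J$.
\item This eigenpair satisfies
\begin{align}
\big|E^\lambda-E_*-\lambda^2E_2\big|&\le C\lambda^3,\label{eq:mainE}\\
\sup_{x\in\RR}\big|\psi^\lambda(x)-u(x)\,e^{\lambda\alpha_0|x|}\big|&\le C\lambda .\label{eq:mainpsi}
\end{align}
\item There is no other eigenvalue in $J$, and every eigenfunction for $E^\lambda$ is a multiple of $\psi^\lambda$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Theorem~\ref{thm:per} contains \cite[Theorem 3.4]{DVW}, for upper and lower edges and for both values of $k_*$. The Bloch wave $u_{b_*}(\cdot\,;k_*)$ of that paper differs from $u$ by a phase, which can be put into $\psi^\lambda$. Uniqueness is asserted there in a window $|E-E_*-\lambda^2E_2|\le C\lambda^{9/4}$. This window lies in $J$ for small $\lambda$, since $E_2$ has the sign of $-A$. The hypothesis $V\in L^\infty$ has been dropped, as anticipated in \cite[Remark 6.2]{DVW}.
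\end{Remark}

\begin{Remark}
Theorem~\ref{thm:per} allows $Q\equiv0$. In that case the expansion in \cite{Simon} has a non-zero $\lambda^3$ term when $V\le0$, so the exponent in \eqref{eq:mainE} cannot be improved in general.
\end{Remark}

\section{A general fixed point lemma}\label{sec:lemma}

Let $X$ be a real Banach space, let $h_0\in X$, and let $\ell$ be a bounded linear functional with $a=\ell(h_0)>0$. Let $T_\kappa$, $0\le\kappa\le\kappa_0$, be bounded linear operators on $X$ such that
\begin{equation}\label{eq:hyp}
T_0h=\ell(h)\,h_0,\qquad \|T_\kappa-T_\tau\|\le C\,|\kappa^\gamma-\tau^\gamma|
\end{equation}
for some $\gamma\in(0,1]$. The main theorem needs only $\gamma=1$. We look for pairs $(\kappa,h)$, with $h\neq0$, which solve
\begin{equation}\label{eq:abstract}
\kappa h=\lambda T_\kappa h .
\end{equation}

\begin{Lemma}\label{lem:fixed}
For all small $\lambda>0$, equation \eqref{eq:abstract} has a solution with
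\begin{equation}\label{eq:bounds}
\|h-h_0\|\le C\lambda^\gamma,\qquad |\kappa-a\lambda|\le C\lambda^{1+\gamma}.
\end{equation}
Up to scalar multiples of $h$, it is the only solution with $a\lambda/2\le\kappa\le\kappa_0$. If $\gamma=1$, it is the only one with $0<\kappa\le\kappa_0$.
\end{Lemma}

\begin{proof}
Let $S$ be the closed ball of radius $a/(2\|\ell\|)$ about $h_0$, so that $a/2\le\ell\le3a/2$ on $S$. Take $\lambda\le2\kappa_0/(3a)$. For $h\in S$ and $\kappa=\lambda\ell(h)$, equation \eqref{eq:abstract} reads
\[
h=\Phi(h),\qquad\text{where}\qquad \Phi(h)=h_0+\big(T_{\lambda\ell(h)}-T_0\big)\frac{h}{\ell(h)} .
\]
On $S$, the map $h\mapsto h/\ell(h)$ is bounded, Lipschitz and independent of $\lambda$. By \eqref{eq:hyp}, the map $h\mapsto T_{\lambda\ell(h)}-T_0$ has size and Lipschitz constant at most $C\lambda^\gamma$. Hence
\[
\|\Phi(h)-h_0\|\le C\lambda^\gamma,\qquad \|\Phi(h)-\Phi(g)\|\le C\lambda^\gamma\|h-g\|\qquad(h,g\in S).
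\]
For small $\lambda$, $\Phi$ is thus a contraction of $S$. Its unique fixed point $h$ and the number $\kappa=\lambda\ell(h)$ satisfy \eqref{eq:abstract} and \eqref{eq:bounds}.

Conversely, any solution with $\kappa$ in the stated range satisfies
\[
h=\frac{\lambda\ell(h)}{\kappa}\,h_0+Rh,\qquad R=\frac\lambda\kappa\,(T_\kappa-T_0),\qquad
\|R\|\le C\lambda\kappa^{\gamma-1}\le C\lambda^\gamma\le\tfrac12 .
\]
So $\ell(h)\ne0$, and we may rescale $h$ to have $\lambda\ell(h)=\kappa$. Then $h=h_0+Rh$, which gives $\|h\|\le2\|h_0\|$ and $\|h-h_0\|\le C\lambda^\gamma$. Therefore $h$ lies in $S$ and is the fixed point of $\Phi$.
\end{proof}

For later use we note that this solution has $\kappa\ge a\lambda/2$. The mean value theorem and \eqref{eq:bounds} then give
\begin{equation}\label{eq:envelope}
\big|e^{-\kappa|x|}-e^{-a\lambda|x|}\big|\le|\kappa-a\lambda|\,|x|\,e^{-a\lambda|x|/2}\le C\lambda^\gamma\qquad(x\in\RR).
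\end{equation}

\section{Proof of Theorem~\ref{thm:free}; the operator $-\partial_x^2+\lambda V$}\label{sec:free}

The hypothesis concerns $\widehat V$, so here we divide by the envelope on the Fourier side. The transform of $e^{-\kappa|x|}$ is $\omega_\kappa(\xi)=2\kappa/(4\pi^2\xi^2+\kappa^2)$, and
\begin{equation}\label{eq:omega}
\int_\RR\omega_\kappa=1,\qquad \int_\RR|\xi|^{1/2}\omega_\kappa(\xi)\,d\xi=C\kappa^{1/2},\qquad
|\partial_\kappa\omega_\kappa|\le\frac{\omega_\kappa}{\kappa}.
\end{equation}
With $E=-\kappa^2$ and $\widehat\psi=\omega_\kappa h$, the eigenvalue equation becomes \eqref{eq:abstract}, where
\[
T_\kappa h=-\tfrac12\,\widehat V*(\omega_\kappa h)\quad(\kappa>0),\qquad T_0h=-\tfrac12\,h(0)\,\widehat V .
\]
Let $\|\cdot\|$ be the supremum norm plus the H\"older seminorm of order $\frac12$. Let $X$ be the real Banach space of functions $h:\RR\to\CC$ with $\|h\|<\infty$ and $h(-\xi)=\overline{h(\xi)}$. Each $T_\kappa$ maps $X$ to itself, and $T_0h=\ell(h)h_0$ with $h_0=\widehat V/\widehat V(0)$ and $\ell(h)=a\,h(0)$.

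The function $\widehat V(\cdot-\eta)-\widehat V$ is bounded by $C\min(1,|\eta|)$, and its increment over a distance $t$ is at most $C\min(t,|\eta|)$. Its norm is therefore at most $C|\eta|^{1/2}$. Consequently
\[
F(\eta)=h(\eta)\,\widehat V(\cdot-\eta)-h(0)\,\widehat V\qquad\text{satisfies}\qquad\|F(\eta)\|\le C|\eta|^{1/2}\|h\| .
\]
Now $(T_\kappa-T_0)h=-\frac12\int F(\eta)\,\omega_\kappa(\eta)\,d\eta$. By \eqref{eq:omega} we get $\|T_\kappa-T_0\|\le C\kappa^{1/2}$ and, for $0<\tau<\kappa$,
\[
\|T_\kappa-T_\tau\|\le C\int_\tau^\kappa\!\!\int_\RR|\eta|^{1/2}\,\frac{\omega_s(\eta)}{s}\,d\eta\,ds\le C\big(\kappa^{1/2}-\tau^{1/2}\big).
\]
So Lemma~\ref{lem:fixed} applies with $\gamma=\frac12$ and $\kappa_0=1$. Its solution gives $E^\lambda=-\kappa^2=-a^2\lambda^2+\OO(\lambda^{5/2})$ and a function $\psi^\lambda\in H^1$ with transform $\omega_\kappa h$. Since $|h_0(\xi)-1|\le C|\xi|^{1/2}$,
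\[
\big\|\psi^\lambda-e^{-\kappa|\cdot|}\big\|_\infty\le\int_\RR\big(|h-h_0|+|h_0-1|\big)\,\omega_\kappa\le C\lambda^{1/2},
\]
and \eqref{eq:envelope} completes the estimate of $\psi^\lambda$.

Finally, let $\psi$ be any real eigenfunction with eigenvalue $-\kappa^2$, where $a\lambda/2\le\kappa\le1$. Then $\widehat\psi/\omega_\kappa=-\frac{\lambda}{2\kappa}\widehat V*\widehat\psi$ is bounded and Lipschitz, and hence lies in $X$. Uniqueness follows from Lemma~\ref{lem:fixed}.\qed

\section{Proof of Theorem~\ref{thm:per}; the operator $-\partial_x^2+Q+\lambda V$}\label{sec:per}

\subsection{The weighted integral equation}

For $0\le\kappa\le\kappa_0$ put
\[
P_\kappa(x,y)=p_\kappa\big(\min(x,y)\big)\,p_{-\kappa}\big(\max(x,y)\big).
\]
By Lemma~\ref{lem:floquet}(b), $P_0(x,y)=u(x)u(y)$, and $P_\kappa$ is bounded and Lipschitz in $\kappa$, uniformly in $(x,y)$.

Let $\kappa>0$ and $f\in L^1$. By Lemma~\ref{lem:floquet}(c) and variation of constants,
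\[
\frac{1}{2A\kappa}\Big(\varphi_{-\kappa}(x)\int_{-\infty}^x\varphi_\kappa f+\varphi_\kappa(x)\int_x^\infty\varphi_{-\kappa}f\Big)
=\frac1{2A\kappa}\int_\RR e^{-\kappa|x-y|}P_\kappa(x,y)f(y)\,dy
\]
is a bounded solution of $(H_Q-\EE(\kappa))\psi=f$. It is the only one, because no non-zero combination of $\varphi_\kappa$ and $\varphi_{-\kappa}$ is bounded on $\RR$. Hence a bounded function $\psi$ solves \eqref{eq:evp} with $E=\EE(\kappa)$ if and only if
\begin{equation}\label{eq:LS}
\kappa\,\psi(x)=-\frac{\lambda}{2A}\int_\RR e^{-\kappa|x-y|}P_\kappa(x,y)V(y)\psi(y)\,dy .
\end{equation}
The substitution $\psi=e^{-\kappa|x|}h$ turns \eqref{eq:LS} into $\kappa h=\lambda T_\kappa h$, where
\[
(T_\kappa h)(x)=-\frac1{2A}\int_\RR e^{-\kappa\,d(x,y)}P_\kappa(x,y)V(y)h(y)\,dy
\]
and $d$ is given by \eqref{eq:d}. We let $T_\kappa$ act on $X=L^\infty(\RR;\RR)$. The formula also makes sense at $\kappa=0$, where
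\[
T_0h=\ell(h)\,u,\qquad \ell(h)=-\frac1{2A}\int_\RR uVh,\qquad a=\ell(u)=-\frac{B}{2A}=-\alpha_0>0 .
\]
Since $0\le d\le2|y|$, we have $e^{-\kappa d}\le1$ and $|e^{-\kappa d}-e^{-\tau d}|\le2|y|\,|\kappa-\tau|$. Therefore
\[
\|T_\kappa-T_\tau\|\le C\,|\kappa-\tau|\int_\RR(1+|y|)\,|V(y)|\,dy\qquad(0\le\kappa,\tau\le\kappa_0).
\]
Thus \eqref{eq:hyp} holds with $h_0=u$ and $\gamma=1$.

\subsection{Completion of the proof}\label{sec:completion}

\emph{Existence and estimates.} Let $(\kappa,h)$ be given by Lemma~\ref{lem:fixed}, and set
\[
E^\lambda=\EE(\kappa)\in J,\qquad \psi^\lambda=e^{-\kappa|x|}h .
\]
This pair solves \eqref{eq:evp}. The function $\psi^\lambda$ is integrable and, by the equation, so is its second derivative. Hence $\psi^\lambda\in H^1$. By \eqref{eq:bounds}, $\kappa=a\lambda+\OO(\lambda^2)$, so Lemma~\ref{lem:floquet}(a) gives
\[
E^\lambda=E_*-Aa^2\lambda^2+\OO(\lambda^3).
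\]
This is \eqref{eq:mainE}, as $-Aa^2=E_2$. By \eqref{eq:bounds} and \eqref{eq:envelope},
\[
\big|\psi^\lambda(x)-u(x)e^{-a\lambda|x|}\big|\le\|h-u\|_\infty+\|u\|_\infty\,\big|e^{-\kappa|x|}-e^{-a\lambda|x|}\big|\le C\lambda ,
\]
which is \eqref{eq:mainpsi}.

\medskip\noindent
\emph{Uniqueness.} Now let $\psi$ be any real eigenfunction whose eigenvalue lies in $J$, and so equals $\EE(\kappa)$ for some $\kappa\in(0,\kappa_0]$. It satisfies \eqref{eq:LS}. By Lemma~\ref{lem:fixed}, we need only check that $e^{\kappa|x|}\psi$ is bounded. The weights $\rho_N(x)=\min(e^{\kappa|x|},N)$ obey $\rho_N(x)\le e^{\kappa|x-y|}\rho_N(y)$. So \eqref{eq:LS} gives, for every $r>0$,
\[
\|\rho_N\psi\|_\infty\le K\int_\RR|V|\,\rho_N|\psi|
\le Ke^{\kappa r}\|V\|_1\|\psi\|_\infty+K\,\|\rho_N\psi\|_\infty\int_{|y|>r}|V| ,
\]
where $K=\lambda\sup|P_\kappa|/(2|A|\kappa)$. Choose $r$ with $K\int_{|y|>r}|V|\le\frac12$, absorb the last term, and let $N\to\infty$. Then $e^{\kappa|x|}\psi$ is bounded, and Theorem~\ref{thm:per} is proved.\qed

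\appendix

\section{Floquet solutions near a band edge; proof of Lemma~\ref{lem:floquet}}\label{app:floquet}

\emph{Part (a).} By \eqref{eq:disc}, $D$ is non-constant and $D(E_*)=2\sigma$. Let $m$ be the order of the zero of $D-2\sigma$ at $E_*$. As $t\in(-2,2)$ tends to $2\sigma$, the equation $D(E)=t$ has $m$ roots which approach $E_*$ from $m$ equally spaced directions in $\CC$. By \eqref{eq:disc} they all lie in $\spec(H_Q)$, hence on the real axis and on the side of $E_*$ opposite to the gap. So $m=1$, that is, $D'(E_*)\neq0$.

Using the local inverse of $D$, define for small complex $\kappa$ the even analytic function
\[
\EE(\kappa)=D^{-1}(2\sigma\cosh\kappa)=E_*+\frac{\sigma}{D'(E_*)}\,\kappa^2+\OO(\kappa^4).
\]
By \eqref{eq:disc} and continuity, $E_{b_*}(k_*+s)=\EE(2\pi is)$ for small real $s$. Hence $A=-\sigma/D'(E_*)\ne0$. For small real $\kappa\ne0$ the number $\EE(\kappa)$ is real and $|D(\EE(\kappa))|>2$, so it lies in the gap. This proves (a).

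\medskip\noindent
\emph{Part (b).} If $M(E_*)$ were $\sigma I$, differentiating $\det M=1$ would give $D'(E_*)=0$. So there is $z\in\RR^2$ with $(M(E_*)-\sigma)z\ne0$, and the solutions of \eqref{eq:bloch} at $(k_*,E_*)$ form a one-dimensional space. Let $\varphi_\kappa$ be the solution of $H_Q\varphi=\EE(\kappa)\varphi$ with Cauchy data
\[
v_\kappa=\big(M-\sigma e^{-\kappa}\big)z,\qquad M=M(\EE(\kappa)).
\]
By the Cayley--Hamilton theorem, $(M-\sigma e^{\kappa})(M-\sigma e^{-\kappa})=0$. Thus $Mv_\kappa=\sigma e^\kappa v_\kappa$, which means that $p_\kappa=e^{-\kappa x}\varphi_\kappa$ satisfies $p_\kappa(x+1)=\sigma p_\kappa(x)$. For real $\kappa$ these functions are real. Since $\varphi_0\ne0$, we may scale $z$ so that $\varphi_0=u$. The map $\kappa\mapsto p_\kappa\in C^1([0,1])$ is analytic, and (b) follows because $|p_\kappa-p_\tau|$ is $1$-periodic.

\medskip\noindent
\emph{Part (c).} The function $w(\kappa,\tau)=(\varphi_\kappa'\varphi_\tau-\varphi_\kappa\varphi_\tau')(0)$ is analytic and antisymmetric. Integrating the identity $(\varphi_\kappa'u-\varphi_\kappa u')'=(E_*-\EE(\kappa))\,\varphi_\kappa u$ over $[0,1]$ gives
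\[
(e^\kappa-1)\,w(\kappa,0)=(E_*-\EE(\kappa))\int_0^1\varphi_\kappa u=A\kappa^2+\OO(\kappa^3).
\]
Hence $\partial_\kappa w(0,0)=A=-\partial_\tau w(0,0)$. The solutions $\varphi_{\pm\kappa}$ have the same energy, so their Wronskian is the constant $w(\kappa,-\kappa)$. It is odd in $\kappa$ and equals $2A\kappa+\OO(\kappa^3)$. Now multiply $\varphi_\kappa$ by $\big(2A\kappa/w(\kappa,-\kappa)\big)^{1/2}$. This factor is even, analytic, real for small real $\kappa$, and equal to $1$ at $\kappa=0$. For $\kappa_0$ small it therefore preserves (b) and gives (c).\qed

\end{document}
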